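\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\overline{\mathbb{B}}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\intr}{int}

\title[Non-tame Families of Stein Structures]{Non-tame Families of Stein Structures on Every Stein Manifold of Dimension at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32E10, 32G05; Secondary 32E20, 32E30, 32Q56}
\keywords{Stein manifold, tame family of Stein structures, holomorphic hull, Oka principle, handle attachment.}

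\begin{document}

\begin{abstract}
Let $X$ be a Stein manifold of dimension at least three. We realize $X$ as the central fibre of a smoothly trivial holomorphic family of Stein manifolds which is not tame. No nonconstant holomorphic function on $X$ extends continuously to the nearby fibres, and all holomorphic functions on the total space come from the base. In these dimensions, this answers questions of Forstneri\v c--Sigur\dh ard\'ottir and Forstneri\v c--L\'arusson. For Stein surfaces of finite type, the same holds with a topologically trivial family.
\end{abstract}

\maketitle

\section{Introduction}

By Runge's theorem, the holomorphic hull of a compact set in an open Riemann surface is obtained by filling in its holes. In particular, it does not depend on the complex structure. In higher dimensions, a hull can escape to infinity under an arbitrarily small change of the structure. Forstneri\v c and Sigur\dh ard\'ottir \cite{FS26} call a family of Stein structures {\bf tame} if this does not happen (see Definition \ref{def:tame}). They proved the Oka--Weil theorem and the Oka principle for tame families. They also showed that a family is tame exactly when every holomorphic function on a fibre extends to a continuous family of holomorphic functions on the nearby fibres.

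The non-tame families in the literature go back to one construction. Building on an example of Stolzenberg \cite{Sto}, Wold \cite{Wol08} found a non-Runge Fatou-Bieberbach domain in $\C^2$. This leads to non-tame families on $\C^n$ and on bounded convex domains \cite{FS26}, and on products $X\times\C^2$ \cite{FL26}. Huang, Kutzschebauch and Rong \cite{HKR} constructed non-Runge Fatou-Bieberbach domains in certain Stein manifolds with the density property, and deduced non-tame families on $SL_n(\C)$ and on Koras-Russell threefolds. These constructions rely on large automorphism groups, which a general Stein manifold does not have.

Whether every Stein manifold of dimension at least two has a non-tame deformation was asked in \cite{FS26}, recalled in \cite[\S 6]{HKR}, and posed again by Forstneri\v c and L\'arusson \cite[Problem 1.2(b)]{FL26}. Part (a) of the latter problem asks for a non-tame {\bf holomorphic family}, meaning one given by a smoothly trivial holomorphic submersion.

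Our main result, Theorem \ref{thm:main}, answers both questions for \emph{every} Stein manifold $X$ of dimension at least three. It provides a holomorphic family of Stein manifolds over $\C$, with central fibre $X$, in which the hulls of any small ball in the nearby fibres are dense in $X$. As a result, only the constants extend from $X$ to the nearby fibres. Unlike in the examples on $\C^n$ and $SL_n(\C)$, we do not claim that all fibres are biholomorphic to $X$. It follows that the Oka principle for families can fail even without any approximation condition (Corollary \ref{cor:oka}), and that every Stein structure in these dimensions is a limit of complex structures without nonconstant holomorphic functions (Corollary \ref{cor:long}). In dimension two our result is weaker. For Stein surfaces of finite type we obtain a family which is topologically trivial (Theorem \ref{thm:surface}), and the smooth question for general surfaces remains open.

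The proof enlarges a sublevel set $L\subseteq X$ to a Stein domain with the same topology, in which a given point lies in the hull of a given ball. Take a holomorphic disc in $L$ through the point and the ball. Closing it up by a second disc outside $L$ would have the desired effect on the hull, but would create homology. Instead, we continue it by a curve of genus one, followed by a long cylinder whose far end returns to a thin tube around a non-separating loop of the same curve. The maximum principle cannot distinguish this from a closed-up curve, while the new handles can all be cancelled. The idea of hiding the boundary of a family of curves in its own interior is Stolzenberg's \cite{Sto}. Handles attached along transverse knots appear in the symplectic setting in Gay \cite{Gay}, and for pseudoconcave complex surfaces in Kasuya-Zuddas \cite{KZ}. The passage from non-Runge inclusions to non-tame families adapts \cite[\S 4]{FS26}.

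Section \ref{sec:prelim} collects the results that we quote and a lemma on engulfing. Section \ref{sec:neck} explains how to attach holomorphic necks. Sections \ref{sec:domain} and \ref{sec:global} construct the non-Runge extensions, first for compact domains and then for arbitrary topology. The main theorem is proved in Section \ref{sec:family}, and Section \ref{sec:appl} contains the applications and the case of surfaces.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is connected and plurisubharmonic functions are continuous. A {\bf strongly pseudoconvex domain} is a compact, smoothly bounded, possibly disconnected domain with strongly pseudoconvex boundary in some complex manifold. It is a {\bf Stein domain} if it has a Stein neighborhood. We write $\B$ for the closed unit ball in $\C^{n-1}$, and $\widehat K_J$ for the holomorphic hull of $K$ with respect to a complex structure $J$.

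\begin{definition}[\cite{FS26}]\label{def:tame}
A continuous family $\{J_t\}$ of Stein structures on $X$ is {\bf tame at} $t_0$ if, for each compact $K\subseteq X$, any given neighborhood of $\widehat K_{J_{t_0}}$ contains $\widehat K_{J_t}$ for all $t$ near $t_0$.
\end{definition}

We use three classical solutions of the Levi problem.

\begin{theorem}\label{thm:levi}
\begin{enumerate}
\item \textup{(Grauert \cite{Gra})} A strongly pseudoconvex domain without compact analytic subsets of positive dimension is a Stein domain.
\item \textup{(Docquier-Grauert \cite{DG})} An increasing union of Stein open subsets of a Stein manifold is Stein.
\item \textup{(Elencwajg \cite{Ele})} Let $\psi$ be a smooth strongly plurisubharmonic function on a complex manifold $Y$, and let $X'\subseteq Y$ be a locally Stein open set. If all sets $X'\cap\{\psi<c\}$ are relatively compact in $Y$, then $X'$ is Stein.
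\end{enumerate}
\end{theorem}

In (3), Elencwajg's theorem says that the sets $X'\cap\{\psi<c\}$ are Stein. They are Runge in one another because $\psi$ is plurisubharmonic, so their union is Stein.

The next statement is Eliashberg's handle attachment \cite{Eli}. For this local form, see \cite[\S 3]{CE} and \cite[Lemma 3.1]{FS07}.

\begin{theorem}\label{thm:handle}
Let $D$ be a strongly pseudoconvex domain of dimension $n\ge3$.
\begin{enumerate}
\item Suppose that $D$ lies in a complex manifold $Y$, and that $\Delta\subseteq Y\setminus\intr D$ is an embedded disc of real dimension $1\le k\le n$, attached transversally to $\partial D$ along its boundary. For every neighborhood $O$ of $\Delta$, there is a strongly pseudoconvex domain $D'$ with $D\subseteq D'\subseteq D\cup O$, obtained from $D$ by attaching a $k$-handle whose core is isotopic to $\Delta$ within $O$. If $D$ is a Stein domain, then $D'$ can be chosen to be one.
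\item Given an embedded circle in $\partial D$, one can choose $Y$ so that it contains a $2$-disc attached along this circle.
\end{enumerate}
\end{theorem}

Any two points of a connected complex manifold lie on a holomorphic disc \cite{Win}. Hence the approximation and interpolation theorem of Drinovec Drnov\v sek and Forstneri\v c \cite[Theorem 1.1]{DF} gives the following.

\begin{theorem}\label{thm:disc}
Any two points of a Stein manifold $X$ of dimension $n\ge 2$ lie on a properly immersed holomorphic disc, which can be chosen embedded if $n\ge3$.
\end{theorem}

\subsection{Engulfing}

\begin{definition}
An open subset $\Omega$ of a smooth manifold $Y$ {\bf engulfs} $Y$ if, for all compact sets $C\subseteq\Omega$ and $C'\subseteq Y$, there is a smooth isotopy $f_\tau$, $\tau\in[0,1]$, of diffeomorphisms of $Y$ with $f_0=Id$, $f_\tau=Id$ on $C$, and $f_1(\Omega)\supseteq C'$.
\end{definition}

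We say that $Y$ arises from $\Omega$ by adding a {\bf collar} over $U$ if $Y$ is the union of $\Omega$ and an open set $U\times(-1,1)$ which meets $\Omega$ in $U\times(-1,0)$. In this case $\Omega$ engulfs $Y$. Indeed, $C'\setminus\Omega$ is a compact subset of $U\times[0,1)$, and it suffices to use a compactly supported isotopy which misses $C$ and increases the last coordinate.

\begin{lemma}\label{lem:engulf}
Suppose that $\Omega$ engulfs $Y$, and let $C\subseteq \Omega$ be compact. There is a smooth family of maps $\Psi_s:\Omega\to Y$, $s\in[0,1]$, such that
\begin{enumerate}
\item $\Psi_0$ is the inclusion, and $\Psi_s$ is a diffeomorphism onto $Y$ for $s>0$;
\item $\Psi_s=Id$ on $C$ for all $s$, and on any given compact subset of $\Omega$ for all small $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an exhaustion $C'_m$ of $Y$. Choose inductively an exhaustion $C=C_1\subseteq C_2\subseteq\cdots$ of $\Omega$ by compact sets, and isotopies $f_{m,\tau}$ of $Y$ fixed on $C_m$, whose end maps $f_m$ satisfy
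\[
(f_1\circ\cdots\circ f_m)^{-1}(C'_m)\subseteq C_{m+1}\subseteq \Omega .
\]
The infinite composition $g_m=f_m\circ f_{m+1}\circ\cdots$ is locally finite on $\Omega$, and defines an open embedding $\Omega\to Y$. The image of $g_1$ contains every $C'_m$. Hence $g_1$ is onto, and so is $g_m=(f_1\circ\cdots\circ f_{m-1})^{-1}\circ g_1$. For $1/(m+1)\le s\le 1/m$, set $\Psi_s=f_{m,\tau(s)}\circ g_{m+1}$, where $\tau$ increases from $0$ to $1$ and is constant near the endpoints. Then $\Psi_s=Id$ on $C_m$ for $s\le1/m$.
\end{proof}

\section{Holomorphic necks}\label{sec:neck}

Let $D=\{\rho\le0\}$ be a strongly pseudoconvex domain of dimension $n\ge2$.

\begin{definition}
A {\bf crossing chart} for $D$ is a system of holomorphic coordinates $(\zeta,w)\in\C^*\times\C^{n-1}$ near a closed annulus
\[
A=\{x_-\le x\le x_+,\ w=0\},\qquad x=\log|\zeta|,
\]
such that $\rho$ is strongly plurisubharmonic near $A$, $\partial\rho/\partial x>0$ on $A$, $\rho<0$ on the inner boundary circle of $A$, and $\rho>0$ on the outer one.
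\end{definition}

\begin{lemma}\label{lem:spout}
Given a crossing chart, there are a compact set $\widetilde D\supseteq D$, equal to $D$ outside any prescribed neighborhood of $A$, and coordinates
\begin{equation}\label{eq:mouth}
\xi=c\,\zeta,\qquad b=c'\zeta^k w\qquad (c,c'>0,\ k\in\Z)
\end{equation}
with the following properties.
\begin{enumerate}
\item The boundary of $\widetilde D$ consists of the solid torus $\{|\xi|=1,\ |b|\le1\}$ and a smooth strongly pseudoconvex hypersurface. Near this solid torus,
\[
\widetilde D=\{|\xi|\le1,\ \log|b|+R(\log|\xi|)\le0\},
\]
where $R(0)=0$, $R'(0)<0$ and $R''>0$.
\item In a box around $A$, both $D$ and $\widetilde D$ are of the form $\{x\le f(\arg\zeta,w)\}$, and $A\cap\{|\xi|<1\}$ lies in the interior of $\widetilde D$.
\end{enumerate}
\end{lemma}

We say that $\widetilde D$ is $D$ with a {\bf spout}, and call the solid torus its {\bf mouth}. By (2), a spout only stretches $D$ along the $x$-direction. So it does not change the smooth type, and the mouth corresponds to a tubular neighborhood in $\partial D$ of the circle $A\cap\partial D$.

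\begin{proof}
Choose $x_-<x_0<x_1<x_2<x_+$ and small $r,\eta>0$ such that, on the box $\{x_-\le x\le x_+,\ |w|\le r\}$, the function $\rho$ is strongly plurisubharmonic, $\partial\rho/\partial x>0$, $\rho<0$ for $x=x_-$, and $\rho>\eta$ for $x\ge x_0$. Choose a smooth function $\kappa(x)$ with $\kappa',\kappa''>0$ such that, on the box, $\kappa<\rho-1$ for $x\le x_0$ and $\kappa>\rho+1$ for $x\ge x_1$. Let $\tilde\rho\ge\rho$ be a regularized maximum of $\rho$ and $\kappa$, equal to $\rho$ for $x\le x_0$ and to $\kappa$ for $x\ge x_1$.

Let $\lambda$ be a function of $|w|$ which is smooth for $w\neq0$, equals $\log(|w|/r)$ for $|w|\le r/3$, is negative for $|w|<r/2$, and vanishes for $|w|\ge r/2$. For small $\epsilon>0$, set
\[
\Phi=\tilde\rho+\epsilon\lambda,\qquad \widetilde D=D\cup\{\Phi\le0,\ x\le x_2\}.
\]
Since $\partial\Phi/\partial x>0$, the hypersurface $\{\Phi=0\}$ is smooth and (2) holds. This hypersurface coincides with $\partial D$ for $|w|\ge r/2$.

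At a point of $\{\Phi=0\}$ with $|w|\ge r/3$ we have $\rho\le-\epsilon\lambda<\eta$, so $x<x_0$. There $\Phi=\rho+\epsilon\lambda$, which is strongly plurisubharmonic for small $\epsilon$.

Now consider a point of $\{\Phi=0\}$ with $|w|<r/3$, where $\lambda$ is plurisubharmonic. For some $\theta\in[0,1]$, we have $d\tilde\rho=\theta\,d\rho+(1-\theta)\,d\kappa$, and the Levi form of $\tilde\rho$ is at least the same combination of the Levi forms of $\rho$ and $\kappa$. If $\theta>0$, the Levi form of $\Phi$ is positive definite. If $\theta=0$, it can vanish only on vectors annihilated by $d\zeta$ whose $w$-component is parallel to $w$. Such a nonzero vector is not annihilated by $\partial\Phi$. Thus the hypersurface is strongly pseudoconvex.

For $x\ge x_1$, the set $\{\Phi\le0\}$ is the tube $\log(|w|/r)+\kappa(x)/\epsilon\le0$. Take $c=e^{-x_2}$ and an integer $k>\kappa'(x_2)/\epsilon$, and choose $c'$ so that the tube has radius one in the coordinate $b$ over $|\xi|=1$. This gives (1).
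\end{proof}

Suppose that we have two spouts, on the same domain or on different ones, with data $(\xi,b,R_1)$ and $(\xi',b',R_2)$. Let $\ell>0$ be arbitrary. The functions $R_1(x)$ near $x=0$ and $R_2(\ell-x)$ near $x=\ell$ vanish at these points, with negative and positive slope respectively. So they are the germs of a smooth function $R$ with $R''>0$ on $[0,\ell]$, and $R\le0$ on this interval. We glue the {\bf neck of length} $\ell$
\[
\{1\le|\xi|\le e^\ell,\ \log|b|+R(\log|\xi|)\le0\}
\]
to the two mouths, using
\begin{equation}\label{eq:glue}
\xi\xi'=e^\ell,\qquad b'=b .
\end{equation}
By the computation above, the resulting boundary is smooth and strongly pseudoconvex along the neck. Two features will be important: the spouts do not depend on $\ell$, and the neck contains $\{1\le|\xi|\le e^\ell\}\times\B$.

\section{Non-Runge extensions of Stein domains}\label{sec:domain}

Fix a real analytic strongly plurisubharmonic Morse exhaustion function $\rho$ on the Stein manifold $X$, with distinct critical values.

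\begin{theorem}\label{thm:domain}
Let $n=\dim X\ge3$, let $K\subseteq X$ be a compact set with nonempty interior, and let $p\in X$. There are arbitrarily large regular sublevel sets $L$ of $\rho$, each with a circle $\gamma\subseteq\partial L$, such that the following holds. For every neighborhood $P$ of $\gamma$ in $X\setminus\intr L$, there is a Stein domain $W\supseteq L$ with these properties.
\begin{enumerate}
\item $W$ is obtained from $L$ by adding a spout in the relative interior of $P$ and gluing a compact manifold to its mouth.
\item $\intr W$ arises from $\intr L$ by adding a collar over an open set $U\subseteq\partial L\cap P$.
\item There is a compact set $N\subseteq\intr W$ containing $p$ such that
\begin{equation}\label{eq:hull}
\varphi(p)\le\max_{K\cap N}\varphi
\end{equation}
for every function $\varphi$ which is plurisubharmonic near $N$.
\end{enumerate}
\end{theorem}

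\begin{proof}
Take a properly embedded disc through $p$ and a point $o\neq p$ in the interior of $K$. Choose a large number which is a regular value both of $\rho$ and of its restriction to the disc, and normalize it to be $0$. Set $L=\{\rho\le0\}$. We may assume that $K\subseteq\intr L$, and that $o$ and $p$ are interior points of one component $\Gamma$ of the intersection of $L$ with the disc. By the maximum principle, $\Gamma$ is a closed disc. Its boundary $\gamma$ is real analytic.

By the Riemann mapping theorem and the tubular neighborhood theorem \cite{DG}, there are coordinates $(\zeta,w)$ near $\Gamma$ with $\Gamma=\{|\zeta|\le1,\ w=0\}$ and $o=(0,0)$. They form a crossing chart near $\gamma$. Fix $0<r_0<|\zeta(p)|$ so small that the circle $\gamma_0=\{|\zeta|=r_0,\ w=0\}$ lies in the interior of $K$.
\medskip

\noindent{\bf Step 1}. We continue $\Gamma$ by a curve of genus one and put a tube around it.

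Let $\Sigma$ be the torus $\C^*/(u\sim16u)$ with two open round discs removed, whose closures are disjoint and lie in $\{2<|u|<4\}$. Denote their centres by $u_1,u_2$ and their boundary circles by $e_1,e_2$. Let $\Sigma^+\supseteq\Sigma$ be the torus minus the two centres. Choose a smooth strictly subharmonic defining function $\sigma>-1$ for $\Sigma$, and set
\[
Z=\{(z,v)\in\Sigma^+\times\C^{n-1}:\ z\in\Sigma,\ \sigma(z)+|v|^2\le0\}.
\]
This is a strongly pseudoconvex domain. The coordinates $(1/(u-u_i),v)$ form a crossing chart near $e_i\times\{0\}$.

Add a spout to $L$ at $\gamma$ as in (1), and spouts to $Z$ at $e_1$ and $e_2$. Join the spouts at $\gamma$ and $e_1$ by a neck of length one. From now on, $(\xi,b)$ denotes the coordinates \eqref{eq:mouth} of the spout at $e_2$.

The zero sets of the fibre coordinates fit together to a compact bordered Riemann surface $S$. It starts at $\gamma_0$, passes through $p$, the first neck and $\Sigma$, and ends at the circle $|\xi|=1$. Let $\widehat S$ be obtained from $S$ by adding the disc $\{1\le|\xi|\le\infty\}$. It is a compact bordered Riemann surface with boundary $\gamma_0$.

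By \eqref{eq:mouth} and \eqref{eq:glue}, the fibre coordinates along $S$ differ from one another by nowhere vanishing holomorphic scalar functions of the base point. These functions define a holomorphic line bundle on a neighborhood of $\widehat S$, which is trivialized on the added disc by the coordinate $b$. Since this neighborhood is an open Riemann surface, the bundle has a holomorphic section $g$ with a simple zero at $\xi=\infty$ and no other zeros.

For $z\in S$ and $y\in\B$, let $F(z,y)$ be the point over $z$ with fibre coordinate $g(z)y$. After multiplying $g$ by a small constant, $F$ is a well-defined holomorphic map into the domain constructed so far, it meets the boundary only in the open mouth at $|\xi|=1$, and
\begin{equation}\label{eq:small}
F(\gamma_0\times\B)\subseteq K,\qquad |g(\xi)|\le\frac1{2|\xi|}\quad\text{for }|\xi|\ge1 .
\end{equation}
Let $a$ be the circle $\{|u|=1/2\}\subseteq\Sigma$, and let $\delta>0$ be the minimum of $|g|$ on $a$ in the trivialization given by $v$. Then
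\begin{equation}\label{eq:tube}
\{(z,v)\in Z:\ z\in a,\ |v|\le\delta\}\subseteq F(a\times\B).
\end{equation}
\medskip

\noindent{\bf Step 2}. We lead the free end of $S$ back into the set \eqref{eq:tube}.

For a large integer $j$ with $2^{1-j}<\delta/2$, consider the annulus
\[
\Lambda=\{(u,v):\ 1/2\le|u|\le1,\ v=(2u^j,0,\dots,0)\}.
\]
Along $\Lambda$, the defining function of $Z$ equals $\sigma(u)+4|u|^{2j}$. Let $m>0$ be the minimum of $|\sigma|$ on $\{1/2\le|u|\le1\}$. The defining function is negative where $4|u|^{2j}\le m/2$, and positive for $|u|=1$. Where $4|u|^{2j}\ge m/2$, its derivative with respect to $x=\log|u|$ is at least $\partial\sigma/\partial x+jm$, which is positive for large $j$. Hence $\Lambda$ crosses $\partial Z$ in one circle $a'$, and
\[
u,\qquad w'=v-(2u^j,0,\dots,0)
\]
form a crossing chart near $a'$. Add a third spout to $Z$ in this chart, with coordinates $\xi'=cu$ and $b'=c'u^kw'$. Denote by $\widetilde Z\subseteq\Sigma^+\times\C^{n-1}$ the domain $Z$ with its three spouts.

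Join the spouts at $e_2$ and $a'$ by a neck of length $\ell$. All mouths are now closed, and we obtain a strongly pseudoconvex domain $W_0\supseteq L$. None of the previous choices depends on $\ell$.

By \eqref{eq:glue}, the coordinate $\xi$ continues through the second neck and along $\Lambda$, where $u=e^\ell/(c\xi)$. Set
\[
S_\ell=S\cup\{1\le|\xi|\le 2e^\ell/c\}\subseteq\widehat S .
\]
Its boundary consists of $\gamma_0$ and the circle $\beta=\{|\xi|=2e^\ell/c\}$, on which $|u|=1/2$. We extend $F$ to $S_\ell\times\B$ by the same formula $b=g(\xi)y$. By \eqref{eq:small}, the values for $1\le|\xi|\le e^\ell$ lie in the interior of $W_0$. For $|\xi|\ge e^\ell$ we have
\[
w'=\frac{g(\xi)\,y}{c'u^k}=O(e^{-\ell}),
\]
uniformly in $\xi$ and $y$. So for large $\ell$, we obtain a holomorphic map $F:S_\ell\times\B\to\intr W_0$, and on $\beta\times\B$ its $v$-component satisfies $|v|<\delta$. By \eqref{eq:tube},
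\begin{equation}\label{eq:return}
F(\beta\times\B)\subseteq F(a\times\B),
\end{equation}
where $a$ lies in the \emph{interior} of $S_\ell$. We fix such an $\ell$.
\medskip

\noindent{\bf Step 3}. We prove \eqref{eq:hull} for $N=F(S_\ell\times\B)$.

This set contains $p$. Let $\mu$ be the maximum of $\varphi\circ F$ on $S_\ell\times\B$. Each function $\varphi\circ F(\cdot,y)$ is subharmonic, so $\mu$ is attained on $\gamma_0\times\B$ or on $\beta\times\B$. In the second case, \eqref{eq:return} shows that it is also attained at some $(z,y)$ with $z\in a$. Then $\varphi\circ F(\cdot,y)$ has an interior maximum and is constant. In both cases $\mu$ is attained on $\gamma_0\times\B$, which $F$ maps into $K$.
\medskip

\noindent{\bf Step 4}. We show that $W_0$ is a Stein domain.

Suppose that $V\subseteq W_0$ is an irreducible compact analytic set of positive dimension. It lies in the interior of $W_0$. Over a neck, the projection of $V$ to the base annulus is proper, and its fibres are compact analytic subsets of $\C^{n-1}$, hence finite. If $V$ meets a neck, it is therefore a curve, and it is a branched covering of that annulus. Let $d_1,d_2\ge0$ be the degrees over the two necks.

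The boundary of $V\cap\widetilde Z$ lies in the three mouths. Projecting to $\Sigma^+$, we obtain
\[
d_1[e_1]+d_2[e_2]\pm d_2[a]=0\quad\text{in }H_1(\Sigma^+,\Z).
\]
Here $[e_2]=-[e_1]$, and $[e_1]$ and $[a]$ are linearly independent. Hence $d_2=d_1=0$. So $V$ misses both necks and lies in one of the Stein manifolds $X$ and $\Sigma^+\times\C^{n-1}$, which is impossible. Now apply Theorem \ref{thm:levi} (1).
\medskip

\noindent{\bf Step 5}. We cancel the topology that has been added.

Let $M_0$ be the union of $\widetilde Z$ and the two necks. It is glued to $L$ with its spout along the mouth $H$ of that spout. Up to corners, $M_0$ is $Z$ with a round handle $S^1\times[0,1]\times\B$ attached along $e_2$ and $a'$, and $H$ is a tubular neighborhood of $e_1$ in the boundary.

The manifold $Z\cong\Sigma\times\B$ consists of a $0$-handle and three $1$-handles. The corresponding free generators of $\pi_1(Z)$ are $e_1$, $a$ and a loop $a^*$ dual to $a$ on the torus, with $e_2=([a,a^*]e_1)^{-1}$. The circle $a'$ is homotopic to $a$. The round handle consists of a $1$-handle and a $2$-handle. For a suitable loop $\tau$ passing once over the new $1$-handle, the attaching circle of this $2$-handle represents
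\[
e_2^{\pm1}\,\tau\, a^{\pm1}\tau^{-1}.
\]

Using Theorem \ref{thm:handle}, attach two more $2$-handles along circles in $\partial M_0\setminus H$ representing $a^*$ and $\tau$. This turns $W_0$ into a Stein domain $W$, and $M_0$ into a manifold $M$.

The boundaries of all these handlebodies have real dimension $2n-1\ge5$, so homotopic links in them are isotopic. By general position, we may regard the three $2$-handles as attached simultaneously to the union of the $0$-handle and the $1$-handles. The last two cancel the $1$-handles of $a^*$ and $\tau$. The remaining one is then attached along a circle homotopic to $e_1^{\pm1}a^{\pm1}$, and it cancels the $1$-handle of $a$. Hence $M$ is diffeomorphic to the product of a circle and a ball, and $e_1$ generates $\pi_1(\partial M)$. So $e_1$ is isotopic in $\partial M$ to the circle factor. By the uniqueness of tubular neighborhoods, $(M,H)$ is diffeomorphic to $(H\times[0,1],H\times\{0\})$, up to corners. Together with Lemma \ref{lem:spout} (2), this proves (2).
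\end{proof}

\section{Non-Runge extensions in arbitrary topology}\label{sec:global}

If $\rho$ has no critical points outside $L$, then $\intr L$ engulfs both $X$ and $\intr W$. In general we add the remaining handles of $X$ to $L$, keeping them away from the spout.

\begin{theorem}\label{thm:global}
Let $X$ be a Stein manifold of dimension $n\ge3$. Let $C,K\subseteq X$ be compact sets, where $K$ has nonempty interior, and let $p\in X$. There are a Stein open set $\Omega\subseteq X$ containing $C\cup K\cup\{p\}$, and a Stein manifold $X'$ containing $\Omega$ as an open subset, such that
\begin{enumerate}
\item $\Omega$ engulfs both $X$ and $X'$, and
\item for some compact set $N\subseteq X'$ containing $p$, the inequality \eqref{eq:hull} holds for all functions plurisubharmonic near $N$. In particular, $p$ lies in the holomorphic hull of $K$ in $X'$.
\end{enumerate}
\end{theorem}

\begin{proof}
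Take $L=\{\rho\le0\}$ and $\gamma$ from Theorem \ref{thm:domain}, with $C\cup K\cup\{p\}\subseteq\intr L$. Choose regular values $0<c_0<c_1<\cdots$ tending to infinity, such that $[0,c_0]$ contains no critical value and each $[c_i,c_{i+1}]$ contains at most one. Set $E_i=\{\rho\le c_i\}$. Let $P\subseteq\intr E_0$ be a closed tubular neighborhood of $\gamma$ in the manifold with boundary $X\setminus\intr L$, and let $W$ be the corresponding Stein domain.
\medskip

\noindent{\bf Step 1}. We construct $\Omega$, following the scheme of \cite[\S 6]{FS07}.

We find strongly pseudoconvex domains $L=D_0\subseteq D_1\subseteq\cdots$ in $X$ such that $D_i$ coincides with $L$ near $P$, $D_i\subseteq\intr E_i$, and $E_i\setminus\intr D_i$ is diffeomorphic to $\partial D_i\times[0,1]$.

Suppose that $D_i$ is given. If there is no critical point in $E_{i+1}\setminus E_i$, set $D_{i+1}=D_i$. If there is one of index zero, add a small ball around it. Otherwise its index $k$ satisfies $1\le k\le n$. By Morse theory there is a $k$-disc $\Delta$ in $\intr E_{i+1}$, attached to $D_i$, such that $E_{i+1}$ is the union of $D_i$, a handle with core $\Delta$, and a collar. This property is invariant under isotopies of the attached disc.

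Since $(k-1)+1<2n-1$, we may assume that $\Delta$ misses $\gamma$. The set $P$ can be shrunk into any neighborhood of $\gamma$ by an isotopy of $E_{i+1}\setminus\intr D_i$. Applying the inverse isotopy to $\Delta$, we arrange that $\Delta\cap P=\emptyset$. Theorem \ref{thm:handle} (1), applied with a thin neighborhood of $\Delta$, now gives $D_{i+1}$.

Set $\Omega=\bigcup_i\intr D_i$. It is disjoint from $P$, and it is Stein by Theorem \ref{thm:levi} (2). Each $\intr E_i$ arises from $\intr D_i$ by adding a collar, so $\Omega$ engulfs $X$.

Let $X'$ be the union of $\Omega$ and $\intr W$, glued along $\intr L$. By Theorem \ref{thm:domain} (2), it arises from $\Omega$ by adding a collar. This gives (1), and (2) follows from Theorem \ref{thm:domain} (3).
\medskip

\noindent{\bf Step 2}. We realize $X'$ as an open subset of a larger complex manifold $Y$, and show that it is Stein.

Let $V$ be a Stein neighborhood of $W$, and let $\psi_0$ be a smooth strongly plurisubharmonic function on $V$. For small $\epsilon>0$, the subset $\{\rho\le4\epsilon\}$ of $X$ is also a subset of $V$. Let $G$ be the closure of $W\setminus L$. By Theorem \ref{thm:domain} (1), if $\epsilon$ is small, there are a compact set $P'$ in the relative interior of $P$ and a neighborhood $V_G$ of $G$ in $V$ with
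\[
V_G\cap\{\rho\le\epsilon\}\subseteq\intr L\cup P' .
\]
Let $Y$ be the union of
\[
Y_1=X\setminus(P'\cap\{\rho\ge\epsilon\})\qquad\text{and}\qquad Y_2=\{\rho<\epsilon\}\cup V_G\subseteq V,
\]
glued along $\{\rho<\epsilon\}$. No point with $\rho=\epsilon$ belongs to both pieces, so $Y$ is Hausdorff.

Define $\psi=\psi_0$ on $Y_2$. On $Y_1$, let $\psi$ be a regularized maximum of $\psi_0$ and $\Theta_0(\rho-2\epsilon)$ where $\rho<4\epsilon$, and let $\psi=\Theta_0(\rho-2\epsilon)$ where $\rho>3\epsilon$. For a large constant $\Theta_0$, these definitions agree on the overlaps. Thus $\psi$ is a smooth strongly plurisubharmonic function on $Y$.

The closure of $\Omega$ in $X$ lies in $Y_1$, and $W\subseteq Y_2$. Hence $X'$ is an open subset of $Y$, and all sets $X'\cap\{\psi<c\}$ are relatively compact in $Y$. Near $G$ the set $X'$ coincides with $\intr W$, and outside $G$ it coincides with $\Omega$. So it is locally Stein in $Y$, and Theorem \ref{thm:levi} (3) applies.
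\end{proof}

\section{Non-tame holomorphic families}\label{sec:family}

\begin{theorem}\label{thm:main}
Let $(X,J)$ be a Stein manifold of dimension at least three. There are a complex manifold $\cX$, a holomorphic submersion $\pi:\cX\to\C$, and a diffeomorphism $\Theta:\C\times X\to\cX$ over $\C$, such that the induced complex structures $J_t$ on $X$ are all Stein and $J_0=J$. Moreover, for every connected open neighborhood $T$ of $0$ in $\C$, the following hold.
\begin{enumerate}
\item For every compact set $K\subseteq X$ with nonempty interior, the set $\bigcup_{t\in T}\widehat K_{J_t}$ is dense in $X$. In particular, the family is not tame at $0$.
\item If a continuous function on $T\times X$ is $J_t$-holomorphic on $\{t\}\times X$ for all $t$, or $J_t$-plurisubharmonic for all $t$, then it is constant on $\{0\}\times X$.
\item Every holomorphic function on $\pi^{-1}(T)$ is the pullback of a function on $T$.
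\end{enumerate}
\end{theorem}

\begin{proof}
Choose a countable dense subset of $X$, and a countable family of closed coordinate balls whose interiors form a basis of the topology. Let $(K_j,p_j)$, $j\ge1$, be a sequence in which every pair of such a ball and such a point occurs infinitely often. Let $C_j\supseteq K_j\cup\{p_j\}$ be compact sets exhausting $X$. Theorem \ref{thm:global}, applied to $C_j$, $K_j$ and $p_j$, gives inclusions
\[
X\supseteq\Omega_j\subseteq X_j' .
\]

\noindent{\bf Step 1}. We construct the total space.

Choose open discs $\Delta_j\subseteq\C$ with centres $t_j=1/j$, such that the concentric discs $2\Delta_j$ of twice the radius have disjoint closures which miss $0$. Since $\Omega_j\supseteq C_j$, the set
\[
(\C\times X)\setminus\bigcup_j\overline\Delta_j\times(X\setminus\Omega_j)
\]
is open in $\C\times X$. Let $\cX$ be obtained from it by gluing on $\Delta_j\times X_j'$ along $\Delta_j\times\Omega_j$ for every $j$. The projection $\pi:\cX\to\C$ is a holomorphic submersion. Its fibre is $X_j'$ over $\Delta_j$, is $\Omega_j$ over $\partial\Delta_j$, and is $X$ everywhere else. All fibres are Stein.
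\medskip

\noindent{\bf Step 2}. We construct the trivialization.

Let $\Psi^j_s:\Omega_j\to X$ and $\widetilde\Psi^j_s:\Omega_j\to X_j'$ be given by Lemma \ref{lem:engulf}, both equal to the identity on $C_j$. Choose a smooth function $s_j:\C\to[0,1]$ which vanishes exactly on $\partial\Delta_j$ and equals $1$ outside a compact subset of $2\Delta_j$. For $q\in X$, write $q_j=(\Psi^j_1)^{-1}(q)\in\Omega_j$, and set
\[
\Theta(t,q)=
\begin{cases}
\big(t,\widetilde\Psi^j_{s_j(t)}(q_j)\big), & t\in\Delta_j,\\[2pt]
\big(t,\Psi^j_{s_j(t)}(q_j)\big), & t\in2\Delta_j\setminus\Delta_j,\\[2pt]
(t,q), & t\notin\bigcup_j2\Delta_j .
\end{cases}
\]
This map is bijective on each fibre. Near a point with $t\in\partial\Delta_j$, it equals $(t,q)\mapsto(t,q_j)$ by Lemma \ref{lem:engulf} (2). It is the identity near every point with $t=0$, because it is the identity on $2\Delta_j\times C_j$. Hence $\Theta$ is a bijective local diffeomorphism. In particular, $\cX$ is Hausdorff, $J_t$ depends smoothly on $t$, and $J_0=J$.
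\medskip

\noindent{\bf Step 3}. We verify (1)--(3).

The map $\Theta(t_j,\cdot)$ identifies $(X,J_{t_j})$ with $X_j'$ and is the identity on $K_j\cup\{p_j\}$. Thus $p_j$ lies in the $J_{t_j}$-hull of $K_j$. Since every pair occurs infinitely often and $t_j\to0$, this proves (1).

Let $\varphi$ be continuous on $T\times X$ and plurisubharmonic on the fibres. By \eqref{eq:hull}, we have $\varphi(t_j,p_j)\le\max_{K_j}\varphi(t_j,\cdot)$ for large $j$. Letting $j\to\infty$ along the indices of a fixed pair $(K,p)$ gives
\[
\varphi(0,p)\le\max_K\varphi(0,\cdot).
\]
The points $p$ are dense and the balls $K$ form a basis, so $\varphi(0,\cdot)$ is constant. For a fibrewise holomorphic function, apply this to its real and imaginary parts. This proves (2).

Finally, let $f$ be holomorphic on $\pi^{-1}(T)$. By (2), it equals a constant $f_0$ on the central fibre. Then $(f-f_0)/\pi$ is holomorphic on $\pi^{-1}(T)$, and we can repeat the argument. So all Taylor coefficients of $f$ with respect to $t$ along the central fibre are constant, and $df\wedge d\pi=0$ near that fibre. By the identity principle, this holds on all of $\pi^{-1}(T)$. The fibres are connected, and (3) follows.
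\end{proof}

\begin{remark}
The points $t_j$ are real, so the restriction to $t\in\R$ is a non-tame smooth family as well. The theorem applies in particular to every strongly pseudoconvex domain in a Stein manifold of dimension at least three, which is the second question in \cite[Problem 1.2(b)]{FL26} for these dimensions.
\end{remark}

\section{Applications and the case of surfaces}\label{sec:appl}

\subsection{Failure of the Oka principle}
Let $\{J_t\}_{t\in T}$ be a tame family over a finite CW complex, and let $Y$ be an Oka manifold. By \cite{FS26}, every continuous map $T\times X\to Y$ is homotopic to a continuous map which is $J_t$-holomorphic on each fibre. Without tameness this fails, even locally in the parameter.

\begin{corollary}\label{cor:oka}
Let $\{J_t\}$ be the family of Theorem \ref{thm:main}, let $Y$ be a Stein manifold, and let $f:X\to Y$ be a continuous map which is not null-homotopic. There is no neighborhood $T$ of $0$ such that the map $(t,q)\mapsto f(q)$ on $T\times X$ is homotopic to a continuous fibrewise holomorphic map.
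\end{corollary}

\begin{proof}
Holomorphic functions separate the points of $Y$. By Theorem \ref{thm:main} (2), a continuous fibrewise holomorphic map $T\times X\to Y$ is therefore constant on the central fibre.
\end{proof}

For example, one can take the identity map of the Oka manifold $SL_n(\C)$, $n\ge2$, or the projection $\C^*\times\C^2\to\C^*$.

\subsection{Complex structures without holomorphic functions}
Forn\ae ss \cite{For} found an increasing union of Stein manifolds which is not Stein. Following Wold \cite{Wol10}, Boc Thaler and Forstneri\v c \cite{BF} constructed increasing unions of copies of $\C^n$ without nonconstant holomorphic functions. Similar unions exist arbitrarily close to any Stein structure of dimension at least three.

\begin{corollary}\label{cor:long}
Let $(X,J)$ be a Stein manifold of dimension at least three, and let $C\subseteq X$ be compact. There is a complex structure $J'$ on $X$, equal to $J$ near $C$, such that $(X,J')$ is an increasing union of Stein open sets, and all its holomorphic functions and continuous plurisubharmonic functions are constant.
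\end{corollary}

\begin{proof}
Take $(K_j,p_j)$ as in the proof of Theorem \ref{thm:main}. Set $J^0=J$, and let $C_1$ be a compact neighborhood of $C\cup K_1\cup\{p_1\}$. Suppose that a Stein structure $J^{j-1}$ and a compact set $C_j$ are given. Theorem \ref{thm:global} and Lemma \ref{lem:engulf} provide a Stein manifold $X'$ and a diffeomorphism $X\to X'$ which is the identity near $C_j$. The pullback structure $J^j$ is Stein, equals $J^{j-1}$ near $C_j$, and satisfies \eqref{eq:hull} for $K_j$, $p_j$ and some compact set $N_j$.

Let $C_{j+1}$ be a regular sublevel set of a strongly $J^j$-plurisubharmonic exhaustion function, whose interior contains $C_j\cup N_j\cup K_{j+1}\cup\{p_{j+1}\}$. We choose these sets so that they exhaust $X$. The structures $J^j$ stabilize on compact sets to a complex structure $J'$, for which $\intr C_{j+1}$ is Stein. Every $J'$-plurisubharmonic function satisfies $\varphi(p_j)\le\max_{K_j}\varphi$ for all $j$, and is therefore constant.
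\end{proof}

\subsection{Stein surfaces}
In dimension two, Stein $2$-handles cannot be attached with arbitrary framings. As usual, one can get around this by changing the smooth structure. We use Gompf's theorem \cite{Gom} in the relative form of \cite[Theorem 7.1]{FS07}: \emph{if a smooth $4$-manifold $X^\sharp$ is obtained from a two-dimensional Stein domain $W_0$ by attaching $2$-handles and an open collar, then there is a homeomorphism of $X^\sharp$ onto a Stein surface which is biholomorphic near $W_0$.}

A Stein manifold has {\bf finite type} if it admits a strongly plurisubharmonic exhaustion function with compact critical set. This includes affine algebraic manifolds and the interiors of Stein domains.

\begin{theorem}\label{thm:surface}
Theorem \ref{thm:main} holds for every Stein surface of finite type, with $\Theta$ a homeomorphism instead of a diffeomorphism.
\end{theorem}

\begin{proof}
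Choose $\rho$ with compact critical set, and take $L$ so large that it contains this set. Then $\Omega=\intr L$ engulfs $X$.

The disc from Theorem \ref{thm:disc} is now only immersed. After a generic perturbation of a large compact piece of it, and a generic choice of the level, the circle $\gamma$ contains no double point. The coordinates $(\zeta,w)$ near $\Gamma$ become a locally biholomorphic parametrization which is injective near $\gamma$. Steps 1--4 of the proof of Theorem \ref{thm:domain} then apply without change, and give a Stein domain $W_0$ satisfying \eqref{eq:hull}.

We claim that two smooth $2$-handles can be attached to $M_0$, away from $H$, so that the result is $H\times[0,1]$. Choose disjoint arcs $\alpha,\alpha^*\subseteq\Sigma$ with all endpoints on $e_2$, which cut $\Sigma$ into an annulus. We take $\alpha$ to cross the annulus $\{1/2\le|u|\le1\}$ once, radially. The parts of $Z$ over these arcs are the cocores of two $1$-handles, and their belt spheres $S_\alpha$ and $S_{\alpha^*}$ miss $e_1$.

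Orient $e_2$ and $a'$ as the boundary of the core annulus of the round handle. The circle $a'$ crosses $S_\alpha$ once, and $e_2$ crosses it twice, in opposite directions. Join the crossing of $a'$ to the oppositely directed crossing of $e_2$ by an arc in $S_\alpha$. Decompose the round handle into a $1$-handle with feet at these two points and a $2$-handle $h$. Cancel this $1$-handle by a $2$-handle whose attaching circle passes over it once and returns along the arc.

After this cancellation, $h$ is attached along an oriented band sum of $e_2$ and $a'$ along the arc. The twisting of the band is determined by the framing of the cancelling handle. We choose the framing which makes the band untwisted, that is, normal to $S_\alpha$. Then the band sum crosses $S_\alpha$ exactly once, so $h$ cancels the $1$-handle of $\alpha$. What remains is $Z$ cut along that cocore, with $e_1$ unchanged. A second $2$-handle, attached away from $e_1$ along a circle crossing $S_{\alpha^*}$ once, cancels the $1$-handle of $\alpha^*$. We are left with the product of an annulus and a disc, in which $e_1$ is a boundary circle of the annulus. This proves the claim.

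Let $X^\sharp$ be $W_0$ with these two handles and an open collar. It arises from $\Omega$ by adding a collar. The theorem quoted above gives a homeomorphism of $X^\sharp$ onto a Stein surface $X'$ containing $W_0$. We compose the maps $\Omega\to X^\sharp$ of Lemma \ref{lem:engulf} with this homeomorphism, and repeat the proof of Theorem \ref{thm:main}.
\end{proof}

The fibres in Theorem \ref{thm:surface} may carry exotic smooth structures, and we do not know whether this can be avoided.

\begin{problem}
Does every Stein surface admit a non-tame deformation on its own smooth manifold? In particular, does $(\C^*)^2$ admit one?
\end{problem}

\end{document}
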